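\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cRT}{\mathcal{RT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Edge}{\operatorname{Edge}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf Effective Noetherianity for trees and graphs}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot and Ramos proved that contravariant modules over the category of trees and contractions form a locally Noetherian category. We prove a quantitative form of this theorem, valid over every ring and for graphs of every genus. Given a map between modules presented in degrees at most $d$, its kernel is presented in degrees bounded by a tower of twos of height $O(2^d)$, and the degrees of its higher syzygies grow at most linearly. We show that both the linear growth and a tower of height proportional to $2^d$ really occur. For trees with at most $l$ leaves the tower collapses, and the optimal regularity bound has order $l\,2^d$.
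\end{quote}}

\section{Introduction}
Let $\cG$ be the category of finite connected graphs in which a morphism is the contraction of a forest, followed by an isomorphism. Write $\cT\subset\cG$ for the full subcategory of trees, $\cT_l\subset\cT$ for that of trees with at most $l$ leaves, and $\cRT$ for the category of rooted trees. The main theorem of Proudfoot and Ramos \cite[Theorem 1.1]{PR}, which builds on work of Barter \cite{Barter}, says that submodules of finitely generated modules over $\cT^\op$, $\cRT^\op$, or $\cT_l^\op$ are finitely generated, provided that the coefficient ring is commutative and Noetherian. It has since been extended to graphs of fixed genus \cite{PR2}, to minor morphisms in bounded genus \cite{MR}, and recently to all graphs, for modules that see a minor morphism only through its effect on edges \cite{AS}.

In applications, one has a complex of modules that are easy to describe, and one concludes that its homology is finitely generated. The theorems above rest on Kruskal's tree theorem or the graph minor theorem, and they do not say where the generators are. Nor does Noetherianity by itself imply a bound that depends only on the degrees of the input: over $k[x,y]$, kernels of matrices of linear forms can require generators of arbitrarily high degree. Bounds of this kind were found for FI-modules by Church and Ellenberg \cite{CE} and for OI-modules by Gan and Li \cite{GL}, but we are not aware of any for $\cT^\op$ or $\cRT^\op$, even over a field. In this paper we show that such a bound exists, and we determine how fast it grows.

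\subsection{Degree bounds}
Let $k$ be any ring. A {\bf module} over one of the opposite categories above is a functor to left $k$-modules. The {\bf degree} $|G|$ of a graph is its number of edges, and $P_R$ is the principal projective module, whose value on $G$ is free on the contractions from $G$ to $R$. A module is {\bf presented in degrees \boldmath$\leq d$} if it is the cokernel of a map between direct sums, possibly infinite, of modules $P_R$ with $|R|\leq d$. We call a module {\bf\boldmath$d$-tame} if it is the middle homology of a complex $M'\to M\to M''$ whose terms are presented in degrees $\leq d$. In particular, the kernel, image, and cokernel of a map between such modules are $d$-tame.

Let $t_i(N)$ be the top degree of the $i^{\text{th}}$ syzygies of $N$, as defined in Section \ref{sec:koszul}. Thus $N$ is generated in degrees $\leq t_0(N)$ and presented in degrees $\leq\max(t_0(N),t_1(N))$. Put $\tow(0):=1$ and $\tow(n+1):=2^{\tow(n)}$. Our main result and its corollary are proved in Section \ref{sec:graphs}.

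\begin{theorem}\label{upper}
Let $k$ be any ring, and let $N$ be a $d$-tame module over $\cT^\op$, $\cRT^\op$, or $\cG^\op$. For all $i\geq 0$,
$$t_i(N)\;\leq\;(i+1)\,\tow\big(2^{d+4}\big).$$
\end{theorem}

No finiteness is assumed of the ring or of the modules. We therefore obtain a substitute for the theorem of Proudfoot and Ramos over rings that are not Noetherian.

\begin{corollary}\label{coherent}
For each of these three categories and any ring $k$, the modules presented in finite degrees are closed under kernels and cokernels. If $k$ is left coherent, then so are the finitely presented modules.
\end{corollary}

\begin{remark}
Tameness cannot be weakened to smallness in the sense of \cite{PR}, which allows arbitrary subquotients. Indeed, the constant module is generated in degree $0$, and its truncation to trees with at least $n$ edges is a submodule with $t_0=n$. Our arguments use no well-quasi-ordering theorem, and they do not reprove the ascending chain condition.
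\end{remark}

\subsection{Optimality}
Although the bound in Theorem \ref{upper} is enormous, it is correct for every $i$, up to shifting $d$ by a constant. We prove this in Section \ref{sec:lower}.

\begin{theorem}\label{lower}
Let $k$ be any field and let $d\geq 6$. Over each of $\cT^\op$, $\cRT^\op$, and $\cG^\op$, there is a map between finitely generated modules presented in degrees $\leq d$ whose kernel $N$ satisfies
$$t_i(N)\;\geq\;(i+1)\,\tow\big(2^{d-4}\big)\qquad\text{for all $i\geq 0$.}$$
\end{theorem}

In particular, the {\bf regularity} $\sup_i\,(t_i(N)-i)$ of a finitely generated $\cT^\op$-module can be infinite, in contrast with the situation for FI and OI. Bounding the number of leaves restores finiteness.

\begin{theorem}\label{leaves}
Let $l\geq 2$. Over any ring, every $d$-tame $\cT_l^\op$-module has regularity at most $l\,2^{d+1}$. Over any field and for any $d\geq 3$, there is one with regularity at least $l\,2^{d-3}$.
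\end{theorem}

\subsection{Methods}
A $d$-tame module is functorial for more than contractions. It also carries an action of what we call $d$-maps, which are consistent ways to move any $d$ edges of one tree into another, with signs. We show that every sufficiently large tree admits a $d$-map of mass one to a proper contraction of itself, and that sufficiently many disjoint maps of this kind force syzygies to vanish.

Several ingredients are adapted from other settings. Our $d$-maps are close relatives of the designs of proof complexity, and for paths the threshold $2^d$ parallels the logarithmic degree bound of Buss and Pitassi for the induction principle \cite{BP}. The vanishing of a product of $d+1$ differences with disjoint supports is a central device in \cite{CE}. The formula in Lemma \ref{glue} is the ``vertices minus edges'' formula familiar from the Bethe approximation. Rich words come from the theory of subwords \cite{Simon}, and the induction in Proposition \ref{size} is on the Strahler number. Finally, encoding nested sets as trees is a standard source of tower lower bounds in logic; see for example \cite{DGKS}.

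\subsection{Future work}
Theorems \ref{upper} and \ref{lower} determine the height of the tower only up to a constant factor, and we do not know the best constant. We also do not know whether a bound depending only on $d$ exists in the setting of \cite{AS}, where edges may be deleted as well as contracted.

\section{Tree categories and $d$-maps}
In this section we set up the complex that computes syzygies, and we give a criterion for pieces of it to be acyclic.

\subsection{Marked trees}
An {\bf\boldmath$r$-marked tree} is a tree with an ordered list of $r$ vertices, not necessarily distinct. Contractions must preserve the marks. The cases $r=0$ and $r=1$ give $\cT$ and $\cRT$. A contraction from $T$ to $R$ will be called an {\bf embedding} $R\to T$, so that modules are covariant for embeddings. For $S\subset\Edge(T)$, let $T_S$ be the result of contracting all edges outside $S$. Every embedding $R\to T$ is uniquely an isomorphism onto some $T_S$, followed by the canonical embedding $T_S\to T$.

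Given a directed edge $e$, every mark and every other edge lies either ahead of $e$ or behind it. An embedding is the same thing as an injection on directed edges that commutes with reversal and preserves these relations. Indeed, contraction preserves the relations, and they determine the marked tree: two directed edges pointing toward each other have the same head exactly when no third edge separates them, and marks are located in the same way. We will use the fact that this criterion involves at most two edges at a time.

A {\bf segment} is a $2$-marked tree. Its marks are called {\bf terminals}, and the path between them is its {\bf spine}. Given a marked tree $K$ with a list of distinct directed edges, and segments $X_0,\ldots,X_p$, we write $K[X_0,\ldots,X_p]$ for the marked tree obtained by replacing these edges with the segments, attached along their terminals. This is functorial for embeddings of segments. Concatenation of segments is a special case.

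We identify a rooted tree with the segment that has both terminals at the root. A rooted tree is {\bf planted} if its root has degree one. The planted trees that hang from the spine of a segment are its {\bf side branches}. Every segment is a concatenation of its spine edges and its side branches.

\subsection{The Koszul complex}\label{sec:koszul}
Let $M$ be a module over graphs or marked trees. For a graph $G$ and a set $D$ of its edges, define a complex by
$$C_p(M;G,D)\;:=\bigoplus_{F\subset D,\ |F|=p}M(G/F),$$
where a summand is interpreted as zero if $F$ contains a cycle. The differential is the alternating sum of the maps $M(G/F)\to M(G/(F\smallsetminus e))$, with signs given by any ordering of $D$. Let $H_i(M;G)$ be the homology of $C(M;G,\Edge(G))$, and put
$$t_i(M):=\sup\big\{|G|\;\big|\;H_i(M;G)\neq 0\big\}.$$

The complex is exact in $M$, and $H_0(M;G)$ is the quotient of $M(G)$ by everything that comes from proper contractions. For $M=P_R$, the complex is a direct sum over contractions from $G$ to $R$, and each summand is the augmented chain complex of the simplex on the contracted edges. Such a summand is acyclic unless the contraction is an isomorphism. Thus the $H_i$ are the derived functors of $H_0$. The long exact sequence for a surjection onto $M$ from a sum of principal projectives shows that $M$ is presented in degrees $\leq d$ if and only if $t_0(M)\leq d$ and $t_1(M)\leq d$.

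\subsection{The action of $d$-maps}
Let $X$ and $W$ be $r$-marked trees. A {\bf\boldmath$d$-map} $\mu:X\to W$ is a family of elements
$$\mu(S)\in\Z[\Emb(X_S,W)],\qquad S\subset\Edge(X),\quad |S|\leq d,$$
which is {\bf consistent}, meaning that $\mu(S)$ restricts to $\mu(S')$ whenever $S'\subset S$. Equivalently, it is a natural transformation $Y_X\to Y_W$, where $Y_X$ is the functor $R\mapsto\Z[\Emb(R,X)]$ on marked trees with at most $d$ edges. Hence $d$-maps can be added and composed, and every embedding is a $d$-map.

The integer $\mu(\emptyset)$ is the {\bf mass} of $\mu$. We write $X\preceq_d W$ if there is a $d$-map $X\to W$ of mass one. This relation is transitive, and it is preserved when we decrease $d$ or forget or duplicate a mark.

\begin{example}
Let $X$ be a path of any length and $W$ a path with edges $1,2,3$, each with terminals at its ends. Send every edge of $X$ to $2$, and every pair of edges to $(1,2)+(2,3)-(1,3)$. Forgetting either coordinate of the latter expression gives $2$, so $X\preceq_2 W$.
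\end{example}

\begin{lemma}\label{action}
Let $N$ be a $d$-tame module over $r$-marked trees or over $\cT_l^\op$. The action of embeddings on $N$ extends to an action of $d$-maps that respects sums and composition.
\end{lemma}

\begin{proof}
For any module $M$, there is a natural map $Y_X\otimes M\to M(X)$, where the tensor product of functors is taken over the category of objects with at most $d$ edges. By Yoneda's lemma, it is an isomorphism for $M=P_R$ with $|R|\leq d$. Both sides commute with sums and cokernels, so it is an isomorphism whenever $M$ is presented in degrees $\leq d$. Thus $d$-maps act on such modules. The action commutes with all module homomorphisms, so it passes to homology.
\end{proof}

Suppose that we have families $\mu_j:X_j\to X_j'$ between segments, not necessarily consistent. We define a family
$$\mu_0\otimes\cdots\otimes\mu_p:K[X_0,\ldots,X_p]\to K[X'_0,\ldots,X'_p]$$
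multilinearly: on a set $S$, it applies $\mu_j(S\cap\Edge(X_j))$ in the $j^{\text{th}}$ segment and fixes the remaining edges of $S$. If every $\mu_j$ is a $d$-map, then so is the product, and masses multiply.

\subsection{Acyclic cubes}

\begin{lemma}\label{cube}
Let $N$ be as in Lemma \ref{action}, and let $T=K[X_0,\ldots,X_d]$. Suppose that each $X_j$ has an edge $e_j$ with $X_j\preceq_{d-j}X_j/e_j$. If $D\subset\Edge(T)$ meets each $X_j$ exactly in $e_j$, then $C(N;T,D)$ is acyclic.
\end{lemma}

\begin{proof}
Contracting the other edges of $D$ only changes $K$, so by filtering we may assume that $D=\{e_0,\ldots,e_d\}$. Our complex is then obtained by substituting the two-term complexes $\iota_j:X_j/e_j\to X_j$ into $K$ and applying $N$.

Choose a $(d-j)$-map $\rho_j:X_j\to X_j/e_j$ of mass one, and extend it by zero to larger sets. Let $\theta_j$ denote $\rho_j\iota_j$ on $X_j/e_j$ and $\iota_j\rho_j$ on $X_j$. Then $\epsilon_j:=1-\theta_j$ commutes with $\iota_j$ and has mass zero. With the usual Koszul signs, put
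$$\sigma:=\sum_{j=0}^d\epsilon_0\otimes\cdots\otimes\epsilon_{j-1}\otimes\rho_j\otimes 1\otimes\cdots\otimes 1.$$

We claim that the components of the $j^{\text{th}}$ term are $d$-maps. Fix a set $S$ of at most $d$ edges. If $S$ misses one of the segments numbered $0,\ldots,j-1$, then the term vanishes on every subset of $S$. Otherwise, for each $s\leq j$, at most $d-s$ edges of $S$ lie in the $s^{\text{th}}$ segment, and $\rho_s$ is consistent in that range. This proves the claim.

Now
$$\partial\sigma+\sigma\partial=\sum_{j=0}^d\epsilon_0\otimes\cdots\otimes\epsilon_{j-1}\otimes\theta_j\otimes1\otimes\cdots\otimes1=1-\epsilon_0\otimes\cdots\otimes\epsilon_d.$$
The last product is zero, because a set of at most $d$ edges misses one of the $d+1$ segments. By Lemma \ref{action}, $\sigma$ induces a contracting homotopy.
\end{proof}

\section{Compression}
With $d$ fixed, call a segment $X$ {\bf compressible} if $X\preceq_d X/e$ for some edge $e$. If $X$ is compressible, then so is any segment of the form $K[X]$, and so is the rooted tree obtained from $X$ by forgetting its second terminal. In this section we bound the size of an incompressible segment.

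\subsection{A gluing lemma}
We first explain how to assemble a $d$-map from $(d-1)$-maps. Let $A$ and $B$ be disjoint sets of edges of $X$. Two families $X_A\to W$ and $X_B\to W$ are {\bf compatible} if the union of any embedding that occurs in the first with any embedding that occurs in the second is again an embedding. Since embeddings are recognized two edges at a time, any collection of pairwise compatible families has a product, defined by taking unions and extending multilinearly.

Let $\Delta$ be an auxiliary tree, and partition $\Edge(X)$ into possibly empty sets $E_t$ indexed by the vertices of $\Delta$. For adjacent vertices $s$ and $t$, let $A_{st}$ be the union of the sets $E_u$ with $u$ on the $s$ side of the edge $st$.

\begin{lemma}\label{glue}
Let $d\geq 1$. Suppose that we have embeddings $\varphi_t:X_{E_t}\to W$ and $(d-1)$-maps $\alpha_{st}:X_{A_{st}}\to W$ of mass one, such that
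\begin{itemize}
\item for each edge $st$ of $\Delta$, the maps $\alpha_{st}$ and $\alpha_{ts}$ are compatible;
\item for each vertex $t$, the maps $\varphi_t$ and $\alpha_{st}$, with $s$ ranging over the neighbors of $t$, are pairwise compatible.
\end{itemize}
Then $X\preceq_d W$.
\end{lemma}

\begin{proof}
Extend each $\alpha_{st}$ by zero to sets of size $d$. Let $\mu_{st}$ and $\mu_t$ be the products of the maps in the first and second conditions, respectively. These families need not be consistent. Put
$$\mu:=\sum_{\text{vertices }t}\mu_t\;-\sum_{\text{edges }st}\mu_{st}.$$
The mass of $\mu$ is the Euler characteristic of $\Delta$, which is one.

Fix a nonempty set $S$ of at most $d$ edges, and let $\Delta_S$ be the smallest subtree containing all $t$ for which $E_t$ meets $S$. Match each vertex $t\notin\Delta_S$ with the first edge $ts$ on the path from $t$ to $\Delta_S$. This is a bijection between the vertices and the edges outside $\Delta_S$. For a matched pair we have $S\subset A_{st}$, and since all of our maps have mass one,
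$$\mu_t(S')=\alpha_{st}(S')=\mu_{st}(S')\qquad\text{for all $S'\subset S$.}$$
Thus, on subsets of $S$, only the vertices and edges of $\Delta_S$ contribute to $\mu$. Their terms involve $\alpha_{st}$ only for $t\in\Delta_S$. In that case $S\not\subset A_{st}$, so $|S\cap A_{st}|\leq d-1$. Each remaining term is therefore consistent on the subsets of $S$, and so is $\mu$.
\end{proof}

\subsection{Words}
Fix a finite set of segments, each with at least one edge, and call them {\bf letters}. A {\bf word} is a concatenation of letters. It is {\bf\boldmath$n$-rich} if it is a concatenation of $n$ words, each of which uses every letter. By convention, every word is $0$-rich.

\begin{lemma}\label{words}
If $W$ is $(2^d-1)$-rich, then $X\preceq_d W$ for every word $X$.
\end{lemma}

\begin{proof}
This is trivial if $d=0$ or $X$ is empty. Otherwise, write $W=W_1W_2W_3$, where $W_1$ and $W_3$ are $(2^{d-1}-1)$-rich and $W_2$ uses every letter. Let $\Delta$ be the path whose vertices are the positions in $X$, and let $E_t$ consist of the edges of the letter in position $t$. Let $\varphi_t$ send this letter to a copy of it in $W_2$. Each $A_{st}$ is a prefix or a suffix of $X$. By induction on $d$, we may choose $\alpha_{st}$ to send prefixes into $W_1$ and suffixes into $W_3$. Embeddings of segments can be concatenated, so Lemma \ref{glue} applies.
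\end{proof}

\begin{corollary}\label{branches}
Let $b\geq 1$. If $X$ is an incompressible segment whose side branches each have at most $b$ edges, then $|X|\leq b\,2^{d4^b}$.
\end{corollary}

\begin{proof}
We first show, by induction on $q$, that a word in $q$ letters of length at least $2^{dq}$ is compressible. The case $q=0$ is vacuous. For $q\geq1$, cut the word into $2^d$ blocks of length at least $2^{d(q-1)}$. If some block omits a letter, that block is compressible. If not, Lemma \ref{words} gives a $d$-map of mass one from the word to the result of contracting its last block.

There are at most $4^{n-1}$ planted trees with $n$ edges. Hence $X$ is a word in at most $4^b$ letters, each of which has at most $b$ edges, and the bound follows.
\end{proof}

\subsection{Universal segments}
Let $U_0$ be a single edge with terminals at its ends. For $d\geq 1$, we build $U_d$ from five copies $U^1,\ldots,U^5$ of $U_{d-1}$ and two edges $e$ and $e'$. Start with the concatenation $U^1eU^2$, whose terminals will be those of $U_d$. At the vertex between $U^1$ and $e$, attach the concatenation $U^3e'$ by its first terminal. At the far end of $e'$, attach $U^4$ and $U^5$ by their first terminals.

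By induction, the terminals of $U_d$ are leaves, its vertices have degree at most $3$, and its spine has length $2^{d+1}-1$. In passing from $U_{d-1}$ to $U_d$, the greatest distance from the first terminal increases by $2(2^d-1)+1$. That distance is therefore
\begin{equation}\label{height}
\eta_d:=\sum_{j=0}^d\big(2^{j+1}-1\big)=2^{d+2}-d-3.
\end{equation}

\begin{proposition}\label{universal}
Every segment $X$ satisfies $X\preceq_d U_d$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Every segment embeds in one whose terminals are distinct leaves and whose vertices have degree at most $3$, so we may assume that $X$ has this form.

Let $\Delta$ be the barycentric subdivision of $X$. Put $E_t=\{t\}$ if $t$ is an edge of $X$, and $E_t=\emptyset$ if $t$ is a vertex of $X$. Let $\varphi_t$ send a spine edge to $e$, respecting the direction along the spine, and any other edge to $e'$, respecting the direction away from the spine.

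An edge of $\Delta$ is a pair $(v,x)$, where $v$ is an endpoint of an edge $x$ of $X$. It divides $X$ into two subtrees that meet at $v$. We use the inductive hypothesis to choose $(d-1)$-maps of mass one on them, as follows.
\begin{itemize}
\item If $x$ is on the spine, then $X$ is the concatenation of a left part and a right part. We send these into $U^1$ and $U^2$.
\item Otherwise, there is an inner part, which contains the spine, and an outer part, which is a tree rooted at $v$. Let $w$ be the spine vertex nearest to $v$. The inner part consists of three segments, running from the first terminal to $w$, from $w$ to the second terminal, and from $w$ to $v$. We send them into $U^1$, $U^2$, and $U^3$, and take the product of the three maps. We send the outer part into $U^4$ or $U^5$. The only restriction is that, when two edges $x$ and $x'$ lead away from the spine at the same vertex $v$, the pairs $(v,x)$ and $(v,x')$ use different copies.
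\end{itemize}

The collections of maps that appear in Lemma \ref{glue} have the following targets, where $c\in\{4,5\}$, and where some entries are absent at vertices of degree less than $3$.
\begin{center}
\begin{tabular}{l|l}
cell of $\Delta$ & targets\\ \hline
$(v,x)$ with $x$ on the spine & $U^1;\ U^2$\\
$(v,x)$ with $x$ off the spine & $U^1\cup U^2\cup U^3;\ U^c$\\
edge of $X$ on the spine & $U^1;\ e;\ U^2$\\
edge of $X$ off the spine & $U^1\cup U^2\cup U^3;\ e';\ U^c$\\
vertex of $X$ on the spine & $U^1;\ U^2;\ U^c$\\
vertex of $X$ off the spine & $U^1\cup U^2\cup U^3;\ U^4;\ U^5$
\end{tabular}
\end{center}
In each row, contract the pieces of $U_d$ that are not listed. The listed pieces are then attached to each other in the same pattern as the corresponding segments of $X$. In other words, the two trees are obtained by substitution into the same marked tree $K$. Substitution is functorial for embeddings, so the maps are compatible and Lemma \ref{glue} applies.
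\end{proof}

\subsection{Incompressible segments}
We order the edges of a rooted tree by putting $x<y$ if $x$ lies between $y$ and the root. Embeddings of rooted trees are then exactly the order embeddings of these posets. We write $T_{\geq x}$, $T_{>x}$, and $T_{<x}$ for the trees $T_S$ given by the indicated sets of edges. The {\bf height} of $T$ is the size of its longest chain.

\begin{proposition}\label{size}
An incompressible segment has at most $\tow(12\cdot2^d-4)$ edges.
\end{proposition}

\begin{proof}
Put $b_h:=\tow(d+2+3h)$. If $b\geq\max(d,4)$, then
$$\log_2\big(b\,2^{d4^b}\big)\leq(d+1)4^b\leq2^{3b}\leq 2^{2^b}.$$
So Corollary \ref{branches} says that an incompressible segment whose side branches each have at most $b_h$ edges has at most $b_{h+1}$ edges.

Let $B_1$ be the planted tree with one edge, and let $B_{h+1}$ be an edge with two copies of $B_h$ planted at its far end. We claim that an incompressible planted tree $X$ in which $B_{h+1}$ does not embed has at most $b_h$ edges. This is vacuous for $h=0$. For $h\geq1$, consider the set of edges $x$ such that $B_h$ embeds in $X_{\geq x}$. If it is empty, we are done by induction. The set is closed downward, and it is a chain, since two incomparable members together with the root edge would give an embedding of $B_{h+1}$. It is therefore a path starting at the root. Placing a second terminal at the end of this path makes $X$ into an incompressible segment. Its side branches are incompressible and admit no embedding of $B_h$, so each has at most $b_{h-1}$ edges. The claim follows.

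Let $\eta=\eta_d$. When rooted at its first terminal, $U_d$ is a subtree of $B_\eta$ containing the root, and so it embeds in $B_\eta$. If $B_{\eta+1}$ embeds in a planted tree $X$, then $U_d$ embeds in $X/x$ for some edge $x$, and Proposition \ref{universal} shows that $X$ is compressible. Hence every incompressible planted tree has at most $b_\eta$ edges, and every incompressible segment has at most $b_{\eta+1}$ edges. By \eqref{height}, $b_{\eta+1}=\tow(12\cdot 2^d-2d-4)$.
\end{proof}

\section{Upper bounds}
We now combine compression with Lemma \ref{cube}. Throughout this section, $b:=\tow(12\cdot2^d-4)$.

\subsection{Trees}

\begin{proposition}\label{marked}
Let $N$ be a $d$-tame module over $r$-marked trees. If $|T|\geq(2i+2d+2+r)(2b+1)$, then $H_i(N;T)=0$.
\end{proposition}

\begin{proof}
Let $m=i+d+1$. We first write $T=K[X_1,\ldots,X_m]$ with $|X_j|>b$ for all $j$.

Root $T$ anywhere. While more than $b$ edges remain, choose a vertex $w$ as far from the root as possible with more than $b$ remaining edges above it. Each branch above $w$ has at most $b+1$ edges, so some union of these branches has between $b+1$ and $2b+1$ edges. Call this union a piece with base $w$, and remove all of it except for $w$. If the process produces $p$ pieces, then $|T|\leq p(2b+1)+b$, so $p\geq2m+r$.

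Call a vertex special if it is a mark or a base. There are at most $p+r$ special vertices, and each is removed at most once. Hence at least $p-(p+r)/2\geq m$ pieces contain at most one special vertex other than their own base. If a vertex of a piece meets an edge outside of that piece, then it is the base of that piece or of an earlier one. In each of these $m$ pieces we can thus choose two distinct terminals that include all of its marks and points of attachment. This gives the desired expression for $T$.

By Proposition \ref{size}, each $X_j$ has an edge $e_j$ with $X_j\preceq_d X_j/e_j$. Let $D=\{e_1,\ldots,e_m\}$. The Koszul complex at $T$ has a filtration whose graded pieces are the complexes $C(N;T/F,D)$, shifted up by $|F|$, for $F\subset\Edge(T)\smallsetminus D$. Those with $|F|>i$ are zero in degree $i$. If $|F|\leq i$, then $F$ misses at least $d+1$ of the segments, and the piece is acyclic by Lemma \ref{cube}.
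\end{proof}

\subsection{Graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem \ref{upper}]
We will show that
\begin{equation}\label{explicit}
t_i(N)\leq(2i+4d+3)(2b+1)+d.
\end{equation}
Since $b\geq\max(d,4)$, the right side is at most $18b^2(i+1)\leq 2^{2^b}(i+1)$, and the theorem follows. For $\cT^\op$ and $\cRT^\op$, \eqref{explicit} is immediate from Proposition \ref{marked}.

Let $N$ be a $\cG^\op$-module and $G$ a graph with first Betti number $g$. Contractions preserve $g$, so $N$ vanishes on all contractions of $G$ unless $g\leq d$, which we now assume. Given a $2g$-marked tree $X$, let $\hat X$ be the graph obtained by adding $g$ new edges that join the marks in pairs. For a set $F$ of new edges and a $\cG^\op$-module $M$, put $M_F(X):=M(\hat X/F)$, interpreted as zero if $F$ contains a cycle of $\hat X$. If $F$ is acyclic in $\hat X$ and $X$ embeds in $X'$, then $F$ is acyclic in $\hat X'$. Thus $M_F$ is a module over $2g$-marked trees, and the functor $M\mapsto M_F$ is exact and commutes with sums.

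The Koszul complex of $(P_R)_F$ at $X$ is a direct sum over those contractions from $\hat X$ to $R$ that contract $F$. Each summand is the augmented chain complex of the simplex on the contracted edges of $X$, so it is acyclic if $|X|>|R|$. Hence $(P_R)_F$ is presented in degrees $\leq|R|$. It follows that our functor preserves presentation in degrees $\leq d$, and that $N_F$ is $d$-tame.

Choose a spanning tree $T$ of $G$, marked so that $G=\hat T$. The Koszul complex of $N$ at $G$ has a filtration whose graded pieces are the Koszul complexes of the modules $N_F$ at $T$, shifted up by $|F|$. Since $|T|\geq|G|-d$, Proposition \ref{marked} with $r=2g\leq 2d$ gives \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coherent}]
Cokernels pose no difficulty, and Theorem \ref{upper} bounds $t_0$ and $t_1$ of a kernel. Now suppose that $k$ is left coherent and that $N$ is the kernel of a map of finitely presented modules. All Hom sets are finite, so every $N(G)$ is finitely presented over $k$. There are finitely many objects of each degree up to isomorphism, so the finiteness of $t_0(N)$ gives a surjection onto $N$ from a finite sum of principal projectives. Its kernel has finitely generated values, and it is generated in bounded degrees because $t_1(N)$ is finite. It is therefore finitely generated.
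\end{proof}

\subsection{Trees with few leaves}

\begin{proof}[Proof of the upper bound in Theorem \ref{leaves}]
A tree $T$ with at most $l$ leaves is a union of at most $2l-3$ edge-disjoint paths whose interior vertices have degree $2$. List its edges in order, one path after another. We index the summands $N(T_S)$ of the Koszul complex by the set $S$ of uncontracted edges.

Given $S$, scan the list, keeping an index $j$ that starts at $0$ and a counter that is reset to $0$ at the start of each path. On reaching an edge $x$, if $j\leq d$ and the counter equals $2^{d-j}-1$, then select $x$ as $e_j$, increase $j$ by one, and reset the counter. Otherwise, increase the counter by one if $x\in S$. Let $D(S)$ be the set of selected edges.

The scan never asks whether a selected edge belongs to $S$. The subsets of $\Edge(T)$ thus fall into classes, the class of $S$ consisting of the sets that agree with $S$ outside of $D(S)$. Adding an edge to $S$ either preserves its class or lexicographically increases the indicator vector of $S\smallsetminus D(S)$. The Koszul complex therefore has a filtration whose graded pieces are shifts of the complexes $C(N;T_{S\cup D(S)},D(S))$.

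If $|D(S)|=d+1$, then $e_j$ and the edges counted just before it form a path segment of length $2^{d-j}$ in $T_{S\cup D(S)}$. Lemma \ref{words} with one letter verifies the hypothesis of Lemma \ref{cube}, so the piece is acyclic. If $|D(S)|\leq d$, then every edge of $S$ is selected or counted, and the counter is less than $2^d$ at the end of each path. In this case
$$|S|\leq\sum_{j=0}^d2^{d-j}+(2l-3)2^d\leq l\,2^{d+1}.$$
The summand $N(T_S)$ lies in homological degree $|T|-|S|$, so $H_i(N;T)\neq0$ implies that $|T|-i\leq l\,2^{d+1}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
In this section $k$ is a field, and we work with rooted trees until the last subsection. We will construct a module with a presentation of low degree, along with an element that dies on one very large tree and on none of its proper contractions. If $a$ is an element of a module at the one-vertex tree $\bullet$, we write $a(T)$ for its image at $T$.

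\subsection{Detecting chains}
From a module $M$ we can form two new modules
\begin{equation}\label{shifts}
T\mapsto\bigoplus_{z\in\Edge(T)}M(T_{>z})\qquad\text{and}\qquad T\mapsto\bigoplus_{z\in\Edge(T)}M(T_{<z}).
\end{equation}
Both operations are exact. The first takes $P_R$ to the principal projective of $R$ with a least edge adjoined. The second takes $P_R$ to the principal projective of $R$ with a greatest edge adjoined if $R$ is a chain, and to zero otherwise. Hence both preserve finite presentation and raise its degree by at most one.

\begin{lemma}\label{chains}
If $0\leq m<2^c$, there is a module $A_m$, finitely presented in degrees $\leq c$, with an element $a_m\in A_m(\bullet)$ such that $a_m(T)=0$ if and only if $T$ has height at least $m$.
\end{lemma}

\begin{proof}
Take $A_0=0$. For $m\geq 1$, put $m'=\lfloor(m-1)/2\rfloor$ and $m''=\lceil(m-1)/2\rceil$, both of which are less than $2^{c-1}$. Define $A_m(T)$ to be the quotient of
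$$k\,a_m\;\oplus\bigoplus_{z\in\Edge(T)}\big(A_{m'}(T_{<z})\oplus A_{m''}(T_{>z})\big)$$
by the relations $a_m=a_{m'}(T_{<z})+a_{m''}(T_{>z})$, which are generated in degree $1$. The tree $T$ has height at least $m$ exactly when the right side vanishes for some $z$, and in that case $a_m(T)=0$. Otherwise, the right sides are nonzero elements of different summands, so some linear functional takes the value $1$ on all of them and on $a_m$.
\end{proof}

\subsection{Detecting a large tree}
Fix $d\geq6$ and put $h:=2^{d-3}$. Let $\Omega_3$ be the set of isomorphism classes of planted trees with five edges and height $3$. There are four of these, corresponding to the partitions of $4$ other than $1+1+1+1$. Given $\Omega_j$ with $|\Omega_j|=2m_j$, let $\Omega_{j+1}$ consist of the trees obtained by planting $m_j$ distinct members of $\Omega_j$ at the far end of a new root edge. Every member of $\Omega_j$ has height $j$. We have $m_4=3$ and $m_{j+1}=\frac12\binom{2m_j}{m_j}\geq2^{m_j}$ for $j\geq4$, so $m_j\geq\tow(j-3)$. Fix any $Z\in\Omega_h$. Then
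\begin{equation}\label{big}
|Z|\geq m_{h-1}\geq\tow(h-4)\geq\tow\big(2^{d-4}\big).
\end{equation}
Let $Z^{\vee n}$ be the union of $n$ copies of $Z$, glued at the root.

\begin{proposition}\label{detect}
There is a module $M$, finitely presented in degrees $\leq d-1$, with an element $a\in M(\bullet)$ that has the following property. For all $n$ and all $S\subset\Edge(Z^{\vee n})$, the element $a$ vanishes on $(Z^{\vee n})_S$ if and only if $S$ contains an entire copy of $Z$.
\end{proposition}

\begin{proof}
Define the {\bf level} of an edge of $Z$ or $Z^{\vee n}$ to be $h$ minus the number of edges below it. Let $s_0$ be the root edge of $Z$. In this proof, $s$ ranges over edges of $Z$ of level at least $3$, and $t$ over those of them other than $s_0$.

In any rooted tree $T$, call a pair of edges $x<y$ {\bf\boldmath$j$-tight} if $T_{<x}$ has height at least $h-j-1$ and $T_{>y}$ has height at least $j-1$. Such a pair lies in a chain of $h$ edges. So if $T$ has height at most $h$, then $y$ is a child of $x$, and there are exactly $h-j-1$ edges below $x$.

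\medskip\noindent{\em The module.}
Begin with the vector space with basis $a$, $u_s(x)$, $v_t(x)$, where $x$ ranges over the edges of $T$. For each $t$, say of level $j$, and each pair $x<y$ in $T$, add a summand
$$A_{h-j-1}(T_{<x})\oplus A_{j-1}(T_{>y}),$$
and let $w_t(x,y)$ be the sum of its two distinguished elements. By Lemma \ref{chains}, $w_t(x,y)=0$ exactly when the pair is $j$-tight. Let $M(T)$ be the quotient by the following relations:
\begin{enumerate}
\item $a=u_{s_0}(x)$ for all $x$;
\item $u_s(x)=\sum_t v_t(x)$ for all $x$, where $s$ has level at least $4$ and $t$ ranges over its children;
\item $v_t(x)-u_t(y)=w_t(x,y)$ for all $x<y$;
\item $u_s(x)=0$ if $s$ has level $3$ and some embedding $Z_{\geq s}\to T$ takes $s$ to $x$.
\end{enumerate}
The modules $A_m$ used here have $m<2^{d-3}$, and the sum over pairs applies one of the operations \eqref{shifts} twice. The relations are generated by finitely many elements of degree at most $5$. Thus $M$ is finitely presented in degrees $\leq d-1$.

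\medskip\noindent{\em When $a$ vanishes.}
If $s$ has level $3$, say that $x$ {\bf matches} $s$ if the condition in relation 4 holds. If $s$ has level $j+1\geq4$, say that $x$ matches $s$ if, for every child $t$ of $s$, there is a $j$-tight pair $x<y$ with $y$ matching $t$. By induction on the level, $u_s(x)=0$ whenever $x$ matches $s$. So $a(T)=0$ if some edge matches $s_0$.

Conversely, suppose that $T$ has height at most $h$ and that no edge matches $s_0$. We construct a functional $\lambda$ on $M(T)$ with $\lambda(a)=1$. Working downward through the levels, we give each $u_s(x)$ the value $0$ or $1$, using $1$ only when $x$ does not match $s$. Start with $\lambda(u_{s_0}(x))=1$ for all $x$.

Suppose that $s$ has level $j+1\geq 4$ and that the values on $u_s$ have been chosen. For each $x$ with $\lambda(u_s(x))=1$, pick one child $t$ of $s$ for which there is no $j$-tight pair $x<y$ with $y$ matching $t$, and put $\lambda(v_t(x))=1$. Give the value $0$ to all other $v_t(x)$ with $t$ a child of $s$. Then put $\lambda(u_t(y))=\lambda(v_t(x))$ if there is a $j$-tight pair $x<y$, and $\lambda(u_t(y))=0$ if there is none. This is well defined because $x$ can only be the parent of $y$, and the value is $1$ only if $y$ does not match $t$.

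These values respect relations 1, 2, and 4, as well as relation 3 for tight pairs. For any other pair, $w_t(x,y)$ is a nonzero element of a summand that appears in no other relation, so we may give it the value that relation 3 demands. Hence $a(T)\neq0$.

\medskip\noindent{\em Contractions of $Z^{\vee n}$.}
Let $T=(Z^{\vee n})_S$, which has height at most $h$. If $S$ contains a copy of $Z$, then each edge of level at least $3$ in that copy matches the corresponding edge of $Z$, so $a(T)=0$.

For the converse, note that a $j$-tight pair in $T$ is $j$-tight in $Z^{\vee n}$, so it consists of an edge of level $j+1$ and one of its children. We claim that, if $x\in S$ matches $s$ in $T$ and has the same level as $s$, then $(Z^{\vee n})_{\geq x}$ is isomorphic to $Z_{\geq s}$ and all of its edges lie in $S$. At level $3$, this holds because both trees have five edges. At level $j+1$, every child $t$ of $s$ is matched by a child $y$ of $x$, to which the inductive hypothesis applies. The trees $Z_{\geq t}$ are pairwise non-isomorphic, so these edges $y$ are distinct. Since $x$ and $s$ both have $m_j$ children, every child of $x$ occurs, which proves the claim.

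Finally, if $a(T)=0$, then some $x$ matches $s_0$. It is the lower edge of an $(h-1)$-tight pair, so it has level $h$, and the claim shows that $S$ contains a copy of $Z$.
\end{proof}

\subsection{Syzygies}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $N$ be the kernel of the map $P_\bullet\to M$ determined by $a$. By Proposition \ref{detect}, the Koszul complex of $P_\bullet/N$ at $Z^{\vee n}$ has a basis indexed by the sets $S$ that contain no copy of $Z$. It is therefore the $n^{\text{th}}$ tensor power of the complex spanned by the proper subsets of $\Edge(Z)$. The latter is the quotient of an acyclic complex by a copy of $k$ in degree $0$, so its homology is $k$ in degree $1$. Since the Koszul complex of $P_\bullet$ at $Z^{\vee n}$ is acyclic for $n\geq 1$, we obtain
$$H_{n-1}(N;Z^{\vee n})\cong H_n(P_\bullet/N;Z^{\vee n})\cong k.$$
Thus $t_i(N)\geq(i+1)|Z|$, and \eqref{big} gives the theorem for $\cRT^\op$.

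Given a module $L$ over rooted trees, define a module $L^\sharp$ over unrooted trees by
$$L^\sharp(T):=\bigoplus_{\text{directed edges }e}L(T_{>e}),$$
where $T_{>e}$ now denotes the subtree ahead of $e$, rooted at the head of $e$. This operation is exact and takes $P_R$ to $P_{R^+}$, where $R^+$ is obtained by attaching a new leaf at the root of $R$ and then forgetting the root. Hence $N^\sharp$ is the kernel of a map between modules that are finitely presented in degrees $\leq d$. Taking $e$ to be the new edge, directed toward $R$, we see that the Koszul complex of $N$ at $R$ is a direct summand of that of $N^\sharp$ at $R^+$. This proves the theorem for $\cT^\op$. There are no morphisms in $\cG$ between trees and other graphs, so extension by zero proves it for $\cG^\op$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{leaves}]
Let $m=2^{d-1}-1$. By Lemma \ref{chains}, the conclusion of Proposition \ref{detect} holds with $M=A_m$ and with $Z$ replaced by a planted path of length $m$. The preceding proof then gives a $d$-tame module $N^\sharp$ whose $H_{l-2}$ is nonzero at $(Z^{\vee(l-1)})^+$. This tree has $l$ leaves and $(l-1)m+1$ edges. Restriction to $\cT_l^\op$ takes each principal projective to a principal projective or to zero, so it preserves tameness. The regularity of the restriction is at least
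$$(l-1)m+1-(l-2)\;\geq\;(l-1)\big(2^{d-1}-2\big)\;\geq\;l\,2^{d-3}$$
when $d\geq3$.
\end{proof}

\end{document}
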